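\documentclass[12pt]{amsart}

\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Fix}{Fix}

\title[Hultman elements of type B]{A short proof of Woo's characterization of Hultman elements of type B}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Woo determined the signed permutations whose inversion arrangement has as many chambers as their lower Bruhat interval has elements. He described them by rank conditions, by a hull condition, and by a list of 31 forbidden patterns, and his proof uses two computer calculations. We give a shorter proof that uses none. It rests on a reformulation of Hultman's distance criterion: whenever an element below $w$ differs from $w$ by a rearrangement within the blocks of a signed partition, it must be below $w$ on each block separately.
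\end{abstract}

\maketitle

\section{Introduction}

Let $w$ be an element of a finite reflection group. Its {\bf inversion arrangement} $\mathcal{A}_w$ consists of the hyperplanes fixed by the reflections $t$ with $wt<w$ in Bruhat order. We call $w$ a {\bf Hultman element} if $\mathcal{A}_w$ has exactly $\#[\id,w]$ chambers.

Settling a conjecture of Postnikov~\cite{Pos}, Hultman, Linusson, Shareshian, and Sj\"ostrand~\cite{HLSS} showed that the Hultman elements of $S_n$ are the permutations avoiding 4231, 35142, 42513, and 351624. These four patterns also characterize the permutations defined by inclusions, by work of Gasharov and Reiner~\cite{GR}, and the permutations satisfying the right hull condition, by work of Sj\"ostrand~\cite{Sjo}. Hultman~\cite{Hult} then found a criterion for every finite reflection group in terms of the Bruhat graph. Starting from that criterion, Woo~\cite{Woo} proved the following for the hyperoctahedral group $B_n\subseteq S_{2n}$. (The terms are defined in Section~\ref{sect:prelim}, and the digit $a$ stands for 10.)

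\begin{theorem*}[Woo]
For $w\in B_n$, these five conditions are equivalent.
\begin{enumerate}
\item The arrangement $\mathcal{A}_w$ has $\#[\id,w]$ chambers.
\item Every $u\leq w$ has equal directed and undirected distances to $w$ in the Bruhat graph.
\item $w$ is defined by pseudo-inclusions.
\item The relaxed right hull condition holds for $w$.
\item $w$ BP avoids each of the following.
\begin{itemize}
\item In $S_4$, $S_5$, and $S_6$: $4231$, $35142$, $42513$, $351624$.
\item In $B_3$: $563412$, $653421$, $645231$, $635241$, $624351$, $642531$, $536142$, $426153$, $462513$, $623451$.
\item In $B_4$: $47618325$, $46718235$, $57163824$, $37581426$, $47163825$, $46172835$, $37518426$, $35718246$, $37145826$, $37154826$, $52618374$, $42681375$, $42618375$, $35172846$.
\item In $B_5$: $3517294a68$, $3517924a68$, $3617294a58$.
\end{itemize}
\end{enumerate}
\end{theorem*}

The equivalence of (1) and (2) is Hultman's criterion, which we quote, as Woo does. For the rest, Woo derives (2) from (4) by an analysis of cycles with several cases. He then reduces the implications involving (5) to groups of rank at most 5 and completes them with two computer calculations. One finds the minimal elements violating (3), and the other computes distances in their Bruhat graphs. He notes that the first could be replaced by a long case analysis. We know of no other proof in the literature.

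The purpose of this paper is to give a simpler proof. Its starting point is Proposition~\ref{prop:blocks}, which turns (2) into inequalities between rank functions on the blocks of a signed partition. After this, no distance has to be computed, and each of the three steps above becomes short.
\begin{itemize}
\item The implication from (4) to (2) takes one paragraph. The extra rank condition in type B causes no trouble because a signed partition has at most one symmetric block.
\item One construction, sorting every block and then making one exchange, shows that containing any of the 31 patterns violates (2). It replaces the second calculation, and no separate theorem on the inheritance of (2) by patterns is needed.
\item Fourteen of the patterns serve to enforce a single rule about negative entries (Lemma~\ref{lem:negative}). With that rule, (5) implies (3) by three cases, according to the signs of the coordinates of a coessential point. This replaces the first calculation and the reduction to small rank.
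\end{itemize}
Besides Hultman's criterion, we quote only the tableau criterion for Bruhat order and Carter's formula for absolute length.

Several ideas come from earlier work. Changing $w$ to $u$ on one cycle of $w^{-1}u$ and observing that the result stays in the right hull is Hultman's argument for $S_n$~\cite[Lemma 4.4]{Hult}, which Woo also follows. The two directions of Proposition~\ref{prop:blocks} isolate reasoning found in that lemma and in~\cite[Propositions 3.3 and 3.5]{Woo}. The proposition also confirms a suggestion in~\cite[Example 4.1]{Woo} that the failure of flattening to preserve Bruhat order is significant. Proposition~\ref{prop:hull} combines a lemma of Fulton~\cite{Ful} with one direction of~\cite[Proposition 3.2]{Woo}, and we include a direct proof. Finally, extracting a pattern from six dots around a coessential point is the method of Gasharov and Reiner~\cite{GR}, used for $B_n$ in~\cite[Proposition 3.4]{Woo}.

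Section~\ref{sect:prelim} fixes notation and states the results we quote. Section~\ref{sect:proof} proves the theorem.

\section{Preliminaries}
\label{sect:prelim}

\subsection{Signed permutations and Bruhat order}

Identify $\{1,\ldots,2n\}$ with $X=\{-n,\ldots,-1,1,\ldots,n\}$ in increasing order. Then $S_{2n}$ permutes $X$, and $B_n$ is the subgroup of those $w$ with $w(-i)=-w(i)$ for all $i$. In {\bf signed notation} we write $w\in B_n$ as $w(1)\cdots w(n)$, with $\bar k$ for $-k$.

The {\bf dots} of $w\in S_{2n}$ are the points $(i,w(i))$ of the Cartesian plane. We call $i$ the position and $w(i)$ the value of the dot. A {\bf grid point} is a point $z=(x,y)$ with
$$x,y\in\{0,\pm\tfrac32,\pm\tfrac52,\ldots,\pm(n+\tfrac12)\},$$
so that its coordinates lie in the gaps of $X$. We write $0$ for the origin.

For $J\subseteq X$, let $r_{w,J}(z)$ and $r'_{w,J}(z)$ count the dots of $w$ with position in $J$ that lie northwest and southeast of $z$, respectively. We omit $J$ when $J=X$. Adding the number of southwest dots to both counts shows that
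\begin{equation}
\label{eq:difference}
r_{w,J}(z)-r'_{w,J}(z)=\#\{i\in J\mid i<x\}-\#\{k\in w(J)\mid k<y\}.
\tag{A}
\end{equation}
In particular, if $u(J)=w(J)$, then $r_{w,J}-r_{u,J}=r'_{w,J}-r'_{u,J}$. A set of dots {\bf straddles} $z$ if it has a member northwest of $z$ and a member southeast of $z$.

The {\bf tableau criterion} says that $u\leq w$ in Bruhat order if and only if $r_u(z)\leq r_w(z)$ for all $z$. It holds in every symmetric group~\cite[Theorem 2.1.5]{BB} and in $B_n$~\cite[Corollary 8.1.9]{BB}.

Suppose $i<j$ and $u(i)<u(j)$. Exchanging these two values raises $r_u$ by 1 inside the rectangle with corners $(i,u(i))$ and $(j,u(j))$ and changes it nowhere else. The same holds for $r_{u,J}$ if $i,j\in J$. We call this the {\bf exchange rule}.

\subsection{Pseudo-inclusions and the right hull}
\label{sect:hull}

Let $z$ be a grid point not on the boundary of the grid. Let $c$ and $d$ be the dots of $w$ in the nearest columns west and east of $z$, and let $e$ and $f$ be the dots in the nearest rows south and north of $z$. The point $z$ is {\bf coessential} if $c$ and $e$ are southwest of $z$, while $d$ and $f$ are northeast of $z$. We allow $c=e$ and $d=f$.

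Call a coessential point $z$ {\bf bad} if the dots of $w$ straddle it, unless $z=0$ and $r_w(0)=1$. An element $w\in B_n$ is {\bf defined by pseudo-inclusions} if it has no bad point.

This is the definition of~\cite{Woo} in different coordinates. The box $(p,q)$ there is the grid point with $q$ columns to its west and $p-1$ rows to its south, so $(n+1,n)$ is the origin. By~\eqref{eq:difference}, the equality $r_w(p,q)=\max(0,q-p+1)$ holds exactly when this point is not straddled.

\begin{example}
\label{ex:bad}
Let $w=\bar32\bar1$, which is $426153$ in $S_6$. The point $(\frac32,\frac32)$ is coessential, with $c=(1,-3)$, $e=(-3,1)$, and $d=f=(2,2)$. It is bad because the dots $(-1,3)$ and $(3,-1)$ straddle it.
\end{example}

The {\bf right hull} $H(w)$ is the set of points of $X\times X$ having a dot of $w$ weakly to their northwest and a dot of $w$ weakly to their southeast. We write $u\subseteq H(w)$ if all dots of $u$ lie in $H(w)$. If $u\leq w$, then $r_u\leq r_w$ and $r'_u\leq r'_w$. Evaluating these just southeast and just northwest of each dot of $u$ gives $u\subseteq H(w)$.

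An element $w\in B_n$ satisfies the {\bf relaxed right hull condition} if $u\leq w$ holds for every $u\in S_{2n}$ such that
\begin{itemize}
\item $u\subseteq H(w)$, and
\item if $r_w(0)=1$, then $r_u(0)\leq1$.
\end{itemize}

\subsection{Distances in the Bruhat graph}

The reflections of $B_n$ are $t_{i,j}=(i\,\,j)(-i\,\,{-j})$ for $|i|\neq|j|$ and $t_{i,-i}=(i\,\,{-i})$. The {\bf Bruhat graph} has an edge $u\to ut$ whenever $t$ is a reflection and $u<ut$. For $i<j$, we have $u\to ut_{i,j}$ exactly when $u(i)<u(j)$. Write $\ell_D(u,w)$ and $\ell_T(u,w)$ for the directed and undirected distances from $u$ to $w$. Then $\ell_T(u,w)=\ell_T(w^{-1}u)$, where the {\bf absolute length} $\ell_T(g)$ is the least number of reflections with product $g$.

\begin{theorem}[Hultman~\cite{Hult}]
\label{thm:hultman}
An element $w$ of a finite reflection group is Hultman if and only if $\ell_D(u,w)=\ell_T(u,w)$ for every $u\leq w$.
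\end{theorem}

Inversion is an automorphism of the Bruhat graph, so $w$ is Hultman if and only if $w^{-1}$ is.

The group $B_n$ acts on $\{\xi\in\mathbb{R}^X\mid \xi_{-i}=-\xi_i\}$ by permuting coordinates, and $t_{i,j}$ is the reflection in the hyperplane $\xi_i=\xi_j$. Let $\Fix(g)$ be the subspace fixed by $g$.

\begin{lemma}[{Carter~\cite[Lemma 2]{Carter}}]
\label{lem:carter}
For every $g\in B_n$, we have $\ell_T(g)=\codim\Fix(g)$.
\end{lemma}

\subsection{Billey--Postnikov avoidance}

The {\bf entries} of $w\in B_n$ are its dots $(i,w(i))$ with $i>0$. Such an entry has {\bf height} $|w(i)|$, and it is {\bf positive} or {\bf negative} according to the sign of $w(i)$. Passing to $w^{-1}$ interchanges positions with heights and preserves signs. Note that $r_w(0)$ is the number of negative entries. Two dots $g$ and $-g$ are {\bf opposite}.

Billey and Postnikov~\cite{BP} define the patterns of $w$ by restricting its inversions to parabolic subgroups. For $m\geq3$, a parabolic subgroup of $B_n$ of type $S_m$ permutes $m$ positions, no two of them opposite, together with their negatives. One of type $B_m$ is the group of signed permutations of $m$ pairs of opposite positions. The definition therefore takes the following form (see~\cite[Section 2.5]{Woo} or~\cite[Section 3.2]{LLT}).
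\begin{itemize}
\item $w$ {\bf BP contains} $v\in S_m$ if some $m$ dots of $w$, no two opposite, are in the same relative order as the dots of $v$.
\item $w$ {\bf BP contains} $v\in B_m$ if some $m$ entries of $w$, read from left to right, have the same signs and relative heights as the entries of $v$.
\end{itemize}
Otherwise $w$ {\bf BP avoids} $v$.

We call the 31 patterns of Condition (5) {\bf forbidden}. Figure~\ref{fig:patterns} rewrites the 27 of type B in signed notation and sorts them into five families. The other four are involutions, so Condition (5) holds for $w$ if and only if it holds for $w^{-1}$.

\begin{figure}[htbp]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|l|l}
Family & Pattern & Its inverse, if different\\
\hline
I & $1\bar2\bar3=653421$ & \\
 & $1\bar3\bar2=563412$ & \\
 & $2\bar1\bar3=642531$ & $\bar21\bar3=635241$\\
 & $2\bar3\bar1=462513$ & $\bar31\bar2=536142$\\
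 & $4\bar1\bar32=37518426$ & $\bar24\bar31=47163825$\\
 & $4\bar3\bar12=35718246$ & $\bar34\bar21=46172835$\\
 & $4\bar2\bar31=47618325$ & \\
 & $4\bar3\bar21=46718235$ & \\
\hline
II & $12\bar3=623451$ & \\
 & $\bar12\bar3=624351$ & \\
 & $14\bar32=37145826$ & \\
 & $\bar14\bar32=37154826$ & \\
\hline
III & $\bar2\bar1\bar3=645231$ & \\
 & $\bar24\bar3\bar1=57163824$ & $\bar4\bar1\bar32=37581426$\\
\hline
IV & $\bar32\bar1=426153$ & \\
 & $\bar34\bar12=35172846$ & \\
\hline
V & $4\bar231=42618375$ & \\
 & $4\bar23\bar1=52618374$ & $\bar4\bar231=42681375$\\
 & $4\bar2513=3517294a68$ & \\
 & $4\bar25\bar13=3617294a58$ & $\bar4\bar2513=3517924a68$
\end{tabular}
\caption{\label{fig:patterns}The forbidden patterns of type B.}
\end{figure}

\section{Proof of Main Theorem}
\label{sect:proof}

We first assemble the proof from the propositions in the subsections below.

\begin{proof}[Proof of the Main Theorem]
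Theorem~\ref{thm:hultman} gives $(1)\Leftrightarrow(2)$. Propositions~\ref{prop:hull}, \ref{prop:hultman}, \ref{prop:avoid}, and~\ref{prop:pseudo} give, in this order, the implications
$$(3)\Rightarrow(4)\Rightarrow(2)\Rightarrow(5)\Rightarrow(3).$$
Hence all five conditions are equivalent.
\end{proof}

\subsection{Bruhat order block by block}

A {\bf signed partition} is a partition $\pi$ of $X$ such that $-J$ is a block whenever $J$ is, and at most one block is {\bf symmetric}, meaning $J=-J$. It is {\bf compatible} with $u,w\in B_n$ if $u(J)=w(J)$ for every block $J$. In that case, put
$$\delta_J=r_{w,J}-r_{u,J}.$$
Negation interchanges northwest and southeast. Using~\eqref{eq:difference}, we get
\begin{equation}
\label{eq:delta}
\sum_{J\in\pi}\delta_J=r_w-r_u
\qquad\text{and}\qquad
\delta_{-J}(-z)=\delta_J(z).
\tag{B}
\end{equation}
Thus $u\leq w$ says that the sum is nonnegative. The Hultman elements are those for which this forces every term to be nonnegative.

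\begin{proposition}
\label{prop:blocks}
An element $w\in B_n$ is Hultman if and only if $\delta_J\geq0$ for every $u\leq w$ in $B_n$ and every block $J$ of every signed partition compatible with $u$ and $w$.
\end{proposition}

\begin{proof}
Let $u\leq w$ and $g=w^{-1}u$. The finest compatible signed partition $\pi_0$ consists of the cycles of $g$, with all symmetric cycles merged into one block. The space $\Fix(g)$ consists of the vectors constant on each block of $\pi_0$. Hence a reflection fixes $\Fix(g)$ pointwise if and only if it preserves every block of $\pi_0$.

Suppose $w$ is Hultman, and take a directed path from $u$ to $w$ of length $\ell_T(g)$. The hyperplanes of its reflections intersect in a subspace of $\Fix(g)$, which equals $\Fix(g)$ by Lemma~\ref{lem:carter}. So these reflections preserve the blocks of $\pi_0$, and hence those of every compatible signed partition. By the exchange rule, no step of the path lowers the rank function of any such block $J$. Therefore $\delta_J\geq0$.

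Conversely, assume the inequalities, and let $u<w$. Choose a block $J$ of $\pi_0$ on which $u$ and $w$ differ. Relabel $J$ and $w(J)$ in increasing order. The restrictions of $u$ and $w$ to $J$ become elements of $S_{|J|}$ if $J\neq-J$, and of $B_{|J|/2}$ if $J=-J$. Since $\delta_J\geq0$, the first is below the second in the Bruhat order of that group. The first edge of a directed path between them gives $i,j\in J$ such that $u'=ut_{i,j}$ satisfies $u\to u'$ and $r_{u',J}\leq r_{w,J}$. By~\eqref{eq:delta}, the same inequality holds for $-J$. The other blocks are unchanged, so summing over all blocks gives $u'\leq w$.

Moreover, $\Fix(gt_{i,j})\supseteq\Fix(g)$, and the absolute lengths of $gt_{i,j}$ and $g$ have opposite parity. By Lemma~\ref{lem:carter}, $\ell_T(u',w)<\ell_T(u,w)$. Induction on $\ell_T(u,w)$ now gives $\ell_D(u,w)=\ell_T(u,w)$.
\end{proof}

\subsection{From pseudo-inclusions to the right hull}

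\begin{proposition}
\label{prop:hull}
If $w\in B_n$ is defined by pseudo-inclusions, then $w$ satisfies the relaxed right hull condition.
\end{proposition}

\begin{proof}
Let $u\in S_{2n}$ with $u\subseteq H(w)$ and $u\not\leq w$. We must show that $r_w(0)=1<r_u(0)$.

Among the grid points maximizing $r_u-r_w$, choose $z$ minimizing $r_w+r'_w$. The maximum is positive, so $z$ is not on the boundary. Suppose one of $c,d,e,f$ lies in the northwest or southeast quadrant of $z$. Move $z$ one step, across the column of that dot in the case of $c$ or $d$ and across its row in the case of $e$ or $f$. That quadrant loses one dot of $w$ and at most one dot of $u$, and the opposite quadrant gains no dot of $w$. Since $r_u-r_w=r'_u-r'_w$, this contradicts the choice of $z$. Hence $z$ is coessential.

As $r_u(z)>r_w(z)$ and $r'_u(z)>r'_w(z)$, the dots of $u$ straddle $z$. Since $u\subseteq H(w)$, so do the dots of $w$. But $z$ is not bad, so $z=0$ and $r_w(0)=1<r_u(0)$.
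\end{proof}

\subsection{From the right hull to Hultman's condition}

\begin{proposition}
\label{prop:hultman}
If $w\in B_n$ satisfies the relaxed right hull condition, then $w$ is Hultman.
\end{proposition}

\begin{proof}
Let $u\leq w$, and let $J$ be a block of a compatible signed partition. Let $v\in S_{2n}$ agree with $u$ on $J$ and with $w$ elsewhere. Then $v\subseteq H(w)$ and $\delta_J=r_w-r_v$. By Proposition~\ref{prop:blocks}, it suffices to show $v\leq w$. This follows from the hypothesis once we check that $\delta_J(0)\geq0$ when $r_w(0)=1$. In that case, each of $w$ and $u$ has at most one dot northwest of $0$. So at most one block $K$ has $\delta_K(0)>0$, and at most one has $\delta_K(0)<0$. Since $\delta_{-K}(0)=\delta_K(0)$, any such block is symmetric. Thus the sum $\sum_K\delta_K(0)$ has at most one nonzero term. The sum is nonnegative, so $\delta_J(0)\geq0$.
\end{proof}

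\subsection{From Hultman's condition to pattern avoidance}

In this subsection we identify a set of positions with the corresponding set of dots of $w$.

\begin{lemma}
\label{lem:sort}
Let $w\in B_n$, and let $J=J_1\sqcup J_2$ be a block of a signed partition, where $J_1$ and $J_2$ are nonempty and every dot of $J_1$ is southwest of every dot of $J_2$. Let $R$ be the rectangle of grid points northeast of all of $J_1$ and southwest of all of $J_2$. Suppose that
\begin{enumerate}
\item[(i)] every point of $R$ is straddled by some block, and
\item[(ii)] if $J\neq-J$, every point of $R\cap(-R)$ is straddled by two blocks.
\end{enumerate}
Then $w$ is not Hultman.
\end{lemma}

\begin{proof}
Obtain $v\in B_n$ from $w$ by sorting the values on each block into increasing order. A sorted block straddles no point, so~\eqref{eq:difference} gives
$$r_{w,K}-r_{v,K}=\min(r_{w,K},r'_{w,K})$$
for every block $K$. Hence $r_w(z)-r_v(z)$ is at least the number of blocks that straddle $z$ in $w$.

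Let $i$ be the last position of $J_1$ and $j$ the first position of $J_2$. The dots of $v$ in these positions are the southwest and northeast corners of the rectangle enclosing $R$. Put $u=vt_{i,j}$. By the exchange rule, $r_u-r_v$ is the indicator function $\mathbf{1}_R$ if $j=-i$, and it is $\mathbf{1}_R+\mathbf{1}_{-R}$ otherwise. If $j\neq-i$ and $J=-J$, then $R$ and $-R$ are disjoint, because $(i,j)$ and $(-j,-i)$ are different pairs of consecutive elements of $J$. By (i) and symmetry, every point of $R\cup(-R)$ is straddled by a block. Together with (ii), this gives $r_u-r_v\leq r_w-r_v$, so $u\leq w$.

However, at any $z\in R$ we have $r_{w,J}(z)=0$, while the dot $(i,u(i))$ is northwest of $z$. So $\delta_J(z)<0$, and Proposition~\ref{prop:blocks} applies.
\end{proof}

\begin{example}
For $w=\bar32\bar1$ as in Example~\ref{ex:bad}, take the two blocks $J$ and $-J$, where $J_1$ has positions $-3,1$ and $J_2$ has position $2$. Then $R=\{(\frac32,\frac32)\}$ is straddled by $-J$. Sorting gives $v=\id$, and the exchange gives $u=213$. This is the element $132546$ of~\cite[Example 4.1]{Woo}.
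\end{example}

\begin{proposition}
\label{prop:avoid}
If $w\in B_n$ BP contains a forbidden pattern, then $w$ is not Hultman.
\end{proposition}

\begin{proof}
We divide the dots of the occurrence and their opposites into blocks $\pm J$ and $\pm K$, and we make every other dot a singleton block. In the tables below, a dot is named by its value in the pattern. For the patterns of type A, take the following.
$$
\begin{array}{c|c|c|c}
\text{Pattern} & J_1 & J_2 & K\\
\hline
4231 & 2 & 3 & 4,1\\
35142 & 3,1 & 4 & 5,2\\
42513 & 2 & 5,3 & 4,1\\
351624 & 3,1 & 6,4 & 5,2
\end{array}
$$
In each row, $K$ straddles every point of $R$, so the different block $-K$ straddles every point of $-R$. Lemma~\ref{lem:sort} applies.

For type B, after inverting $w$ if necessary, we may assume that the pattern is in the middle column of Figure~\ref{fig:patterns}. The hypotheses of Lemma~\ref{lem:sort} depend only on the relative order of the dots in $\pm J$ and $\pm K$, so we may check them in the pattern itself. Values in parentheses are omitted when they do not occur. In Family I, $\bar k$ is the negative entry other than $\bar3$. In Family V, $\epsilon=\pm1$ is the fourth entry.
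$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
\text{Family} & J_1 & J_2 & K & R\text{ is contained in}\\
\hline
\text{I} & -J_2 & \text{positive entries} & k,\bar3 & \{(0,0),(0,\pm\frac32)\}\\
\text{II} & 1 & 2,(4) & 3,\bar3 & \{(0,\frac32),(\frac32,\frac32)\}\\
\text{III} & \bar2 & \bar1,(4) & 3,\bar3 & \{(\frac32,-\frac32)\}\\
\text{IV} & 1,\bar3 & 2,(4) & -J & \{(\frac32,\frac32)\}\\
\text{V} & 2,\bar2,\bar3,(\bar5) & 3,(5) & 4,\epsilon & \{(\frac52,\frac52)\}
\end{array}
$$
Each row has at most one symmetric block. In Family I, the dot of value $k$ has negative position and the dot of value $\bar3$ has positive position. So $K$ straddles the points of $R$ with $y\leq0$, and $-K$ straddles the rest. In the other families, $K$ straddles all of $R$, using the dots $(-3,3),(3,-3)$ in II and III, the dots $(-1,3),(3,-1)$ in IV, and the dots $(1,4),(4,\epsilon)$ in V. This proves (i). Hypothesis (ii) is vacuous, since $J=-J$ in I and V, and $R\cap(-R)$ is empty in II, III, and IV.
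\end{proof}

\subsection{From pattern avoidance to pseudo-inclusions}

From now on, the words \emph{left} and \emph{right} compare positions of entries, and \emph{above} and \emph{below} compare their heights. Compass directions continue to refer to dots in the plane. For a dot $g$, let $g^*$ be whichever of $g$ and $-g$ is an entry.

\begin{lemma}
\label{lem:negative}
Suppose $w\in B_n$ BP avoids the forbidden patterns. If a negative entry $N$ has a positive entry $P$ to its left and a positive entry $Q$ below it (possibly $P=Q$), then $N$ is the only negative entry of $w$.
\end{lemma}

\begin{proof}
Suppose $M$ is another negative entry. Inserting a negative entry into $1\bar2$ produces one of
$$1\bar2\bar3,\quad 1\bar3\bar2,\quad 2\bar1\bar3,\quad 2\bar3\bar1,\quad \bar21\bar3,\quad \bar31\bar2,\quad \bar12\bar3,$$
all of which are forbidden. So $w$ avoids $1\bar2$. Hence $P$ is above $N$ and $Q$ is right of $N$, and $P,N,Q$ form $3\bar21$.

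If $M$ were left of $P$, then according to its height either $M,P,N,Q$ would form $\bar14\bar32$, $\bar24\bar31$, or $\bar34\bar21$, or $M,P,N$ would form $\bar32\bar1$. So $M$ is right of $P$. The same argument for $w^{-1}$ shows that $M$ is above $Q$. Since $w$ avoids $1\bar2$, the entry $M$ is below $P$ and left of $Q$. The four entries then form $4\bar2\bar31$ or $4\bar3\bar21$, a contradiction.
\end{proof}

\begin{proposition}
\label{prop:pseudo}
If $w\in B_n$ BP avoids the forbidden patterns, then $w$ is defined by pseudo-inclusions.
\end{proposition}

\begin{proof}
Suppose $z=(x,y)$ is a bad point. Let $c,d,e,f$ be as in Section~\ref{sect:hull}, let $a$ be a dot northwest of $z$, and let $b$ be a dot southeast of $z$. Since $c,d,e,f$ occupy the columns and rows nearest to $z$,
\begin{center}
$a$ is west of $c$ and north of $f$, and $b$ is east of $d$ and south of $e$.
\end{center}
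The point $-z$ is also bad for $w$, and $(y,x)$ is bad for $w^{-1}$. So it is enough to treat three cases.

\medskip
\noindent{\bf Case 1: $x\geq0$ and $y=0$.}
Here $b$ is a negative entry, $d$ is a positive entry to its left, and $f$ is a positive entry of height 1. By Lemma~\ref{lem:negative}, $b$ is the only negative entry. If $x>0$, then $c$ is a second one. If $x=0$, then $z=0$ and $r_w(0)=1$, so $z$ is not bad. Both are contradictions.

\medskip
\noindent{\bf Case 2: $x>0>y$.}
Here $b$ and $f$ are distinct negative entries. The entries $f$ and $e^*$ have heights $|y|-\frac12$ and $|y|+\frac12$, and $b$ is above both. As $d$ is left of $b$, Lemma~\ref{lem:negative} shows that $d$ and $e^*$ are not both positive. Replacing $w$ by $w^{-1}$ and $z$ by $(-y,-x)$ interchanges their roles, so we may assume $e^*$ is negative. Since $e$ has negative value, $e=e^*$. Thus $e$ is an entry left of $d$, $f$, and $b$.

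No negative entry of height less than $|y|$ has position between those of $e$ and $b$, since the three would form $\bar2\bar1\bar3$. Hence $f$ is right of $b$, and $d$, which is north of $z$, is positive. By Lemma~\ref{lem:negative}, $d$ is above $b$. Then $e,d,b,f$ form $\bar24\bar3\bar1$, a contradiction.

\medskip
\noindent{\bf Case 3: $x>0$ and $y>0$.}
Comparing positions with $x$ and heights with $y$ divides the entries into four regions: lower left, upper left, lower right, and upper right. The entries $d$ and $f$ are positive, and they are the leftmost and the lowest entries of the upper right region.

Suppose that region contains a negative entry $N$. By Lemma~\ref{lem:negative}, the entry $c$ is positive, so it is in the lower left region. If $d$ is below $N$ or $f$ is left of $N$, we obtain $12\bar3$. Otherwise $c,d,N,f$ form $14\bar32$. So all upper right entries are positive. It follows that $a^*$ is in the upper left region and $b$ is in the lower right region, however $a$ and $b$ are chosen.

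If $c$ has height greater than $y$, then $c$ is negative, and we choose $a=-c$. Likewise, if $e^*$ has position greater than $x$, then $e^*=-e$ is negative, and we choose $b=-e$.

If one of $d,f$ is both west of $b$ and south of $a$, let $D$ consist of one such dot. Otherwise let $D=\{d,f\}$, in which case $d$ is north of $a$ and $f$ is east of $b$. Ignoring the signs of $a^*$ and $b$, the entries in $\{a^*,b\}\cup D$ form $321$ or $3412$. Since $\bar32\bar1$ and $\bar34\bar12$ are forbidden, $a^*$ and $b$ are not both negative. Inversion interchanges their roles and respects our choices, so we may assume $b$ is positive. By the choice of $b$, the entry $e^*$ is then in the lower left region.

If $c=-e$, then $c$ is a negative entry of position $x-\frac12$ and height $y-\frac12$. The entries in $\{a^*,c,b\}\cup D$ then form $4\bar231$, $\bar4\bar231$, $4\bar2513$, or $\bar4\bar2513$. Hence $c\neq-e$.

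If one of $c,e$ is both east of $a$ and north of $b$, let $C$ consist of one such dot, taking $e$ when possible. Otherwise let $C=\{c,e\}$, in which case $e$ is west of $a$ and $c$ is south of $b$. If $c$ is not in the lower left region, then $a=-c$ has position $\frac12-x$. Since $e^*$ is left of $c$, the dot $e$ is then east of $a$, and $C=\{e\}$. So in all cases $g^*$ is in the lower left region for every $g\in C$.

The entries corresponding to $a$, $b$, $C$, and $D$ therefore lie in four different regions. Also $c\neq-e$ and $d\neq-f$. So no two dots of $\{a,b\}\cup C\cup D$ are opposite. These dots form $4231$, $35142$, $42513$, or $351624$ according as $(|C|,|D|)$ is $(1,1)$, $(2,1)$, $(1,2)$, or $(2,2)$. This contradiction completes the proof.
\end{proof}

\end{document}
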